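\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cK}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\hR}{\widehat R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
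\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title{Analytic Classification of Families of Linear Differential Systems\\ by Formal Invariants and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klime\v s proved that the unfoldings of a generic resonant singularity of Poincar\'e rank~1 in dimension~2 are classified by their formal class and the trace of their monodromy. We determine all singularities, of any dimension $n$ and any Poincar\'e rank, whose unfoldings are classified by formal class and monodromy. They are the singularities of adjoint irregularity less than $n$, and the indecomposable non-resonant singularities of Poincar\'e rank~1 in dimension~2. For all of them the characteristic polynomial of the monodromy suffices. No genericity or irreducibility is assumed. We also give a numerical criterion for an individual unfolding to be determined by these data, and we extend the classification to simply connected simple groups.
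\end{abstract}

\section{Introduction}

Consider a germ of a linear differential system $\Delta_0(x)y=0$, $y\in\C^n$, with a singular point of Poincar\'e rank $k\geq0$,
\begin{equation}\label{eq:D0}
\Delta_0(x)=x^{k+1}\partial_x-A_0(x),\qquad A_0(0)\neq0 .
\end{equation}
Its \emph{unfoldings} are the germs of analytic families
\begin{equation}\label{eq:D}
\Delta(x,m)=h(x,m)\partial_x-A(x,m),\qquad (x,m)\in(\C\times\C^l,0),
\end{equation}
with $\Delta(x,0)=\Delta_0(x)$. One wants to classify them up to gauge transformations analytic in $(x,m)$. Two invariants are always at hand: the \emph{formal class}, with respect to transformations that are formal series in $(x,m)$, and the \emph{monodromy} $M(m)$ along a circle that surrounds all the zeros of $h$.

In general these two must be supplemented by Stokes data. For generic unfoldings of non-resonant irregular singularities this was done by C.~Lambert, C.~Rousseau and J.~Hurtubise \cite{LR,HLR,HR}, with unfolded Stokes matrices defined over sectoral domains in the parameter space. M.~Klime\v s \cite{K2} has obtained a classification of this kind for all traceless $2\times2$ systems.

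In an earlier paper \cite{K1}, Klime\v s had found a situation in which the Stokes data drop out of the result. Let $n=2$, $k=1$, let $A_0(0)$ be a Jordan block, and assume a generic condition on $\partial_xA_0(0)$. Then two unfoldings are analytically equivalent if and only if they are formally equivalent and have the same $\tr M(m)$ \cite[Theorem~2.6 and Proposition~2.12]{K1}. He remarks that this does not persist for more complicated systems with $k>1$ or $n>2$.

This article determines the exact range of that theorem. Let $\iota$ be the irregularity of the system of endomorphisms of $\Delta_0$. We show (Theorem~\ref{thm:main}) that formal class and monodromy classify all unfoldings of $\Delta_0$ if and only if
\[
\iota<n,\qquad\text{or}\qquad n=2,\ k=1\ \text{and $\Delta_0$ is non-resonant and indecomposable.}
\]
So the theorem of \cite{K1} extends to every dimension and every Poincar\'e rank, namely to arbitrary unfoldings of singularities of slope $1/n$. The trace is replaced by $n-1$ coefficients of the characteristic polynomial of $M(m)$. For every singularity outside the list we construct a counterexample. Such a singularity may still have particular unfoldings that are determined by their formal class and monodromy, and Theorem~\ref{thm:rig} gives a numerical criterion for this. Theorem~\ref{thm:G} treats systems with a simple structure group.

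For single systems, without parameters, results of this type are known. See \cite{JLP} for $n=2$, and M.~Guest and N.-K.~Ho \cite{GH} or A.~Hohl and K.~Jakob \cite{HJ} for the recovery of Stokes data of minimal slope from the monodromy. Our proof of sufficiency adapts to families the Euler characteristic argument in the rigidity criterion of N.~Katz \cite{Ka}, which S.~Bloch and H.~Esnault \cite{BE} extended to irregular connections. The analytic input is the index theorem of B.~Malgrange \cite{Ma}. It is applied at $m=0$ only, so the way in which the singularity splits plays no role. The proof of necessity needs another idea, because a rigid $\Delta_0$ can fail to be in the list. We construct an unfolding which destroys the formal symmetries of $\Delta_0$ and whose Stokes data can still be varied analytically.

\section{Statement of results}

We write $\cO=\C\{x\}$ and $\hO=\C[[x]]$, with fraction fields $\cK$ and $\hK$, and $R=\C\{m\}$, $\hR=\C[[m]]$. The space of $n\times n$ matrices with entries in $E$ is $\Mat(E)$. The rank of a module over a domain is its dimension over the fraction field.

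\begin{Definition}[gauge transformations]
A \emph{parametric system} is a germ \eqref{eq:D} in which $h$ is a monic polynomial in $x$ with $h(x,0)=x^{k+1}$. By Weierstrass preparation this is no restriction. For two parametric systems with the same $m$ and $h$, put
\[
D_{\Delta,\Delta'}T=h\,\partial_xT-AT+TA',\qquad D_\Delta=D_{\Delta,\Delta}.
\]
The restriction of such an operator $D$ to $m=0$ is denoted $D_0$. The solutions of $D_\Delta T=0$ are the \emph{endomorphisms} of $\Delta$. The substitution $y=Ty'$ transforms $\Delta$ into the system $T^*\Delta$ with matrix $A-T^{-1}D_\Delta T$, and $T^*\Delta=\Delta'$ means $D_{\Delta,\Delta'}T=0$. The two systems are \emph{analytically}, resp.\ \emph{formally}, \emph{equivalent} if this holds for some $T$ in $\GL_n(\C\{x,m\})$, resp.\ $\GL_n(\C[[x,m]])$.
\end{Definition}

\begin{Definition}[the invariants]\quad
\begin{enumerate}
\item[(i)] Let $Y(x,m)$ be the fundamental matrix of $\Delta$ equal to $I$ at a small $x_0\neq0$. Continuation along $|x|=|x_0|$ turns it into $Y(x,m)M(m)$. The \emph{monodromy} $M$ is an analytic invariant up to conjugation in $\GL_n(R)$, and \emph{conjugate} will always have this meaning. We put $\Gamma(m,\lambda)=\det(\lambda I-M(m))$.
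\item[(ii)] Let $q_1,\dots,q_n\in x^{-1/b}\C[x^{-1/b}]$ be the determining polynomials of $\Delta_0$, so that the ${\rm e}^{q_i}$ are the exponential factors of its formal solutions. The \emph{adjoint irregularity} of $\Delta_0$ is the integer
\[
\iota=\sum_{i,j}\deg(q_i-q_j),
\]
where the degree is taken in $1/x$ and $\deg0=0$.
\item[(iii)] The number of distinct eigenvalues of $A_0(0)$ is denoted $p$.
\end{enumerate}
\end{Definition}

The next lemma is the elementary $\GL_n$ case of a theorem of M.~Kamgarpour and D.~Sage \cite{KS}.

\begin{Lemma}[small irregularity]\label{lem:small}
If $0<\iota<n$, then $\iota=n-1$, $\deg(q_i-q_j)=1/n$ for all $i\neq j$, and $\Delta_0$ is irreducible over $\hK$.
\end{Lemma}

\begin{proof}
Write $\kappa=\max\deg(q_i-q_j)=u/v$ in lowest terms. Let $c_i$ be the coefficient of $x^{-\kappa}$ in $q_i-\frac1n\sum_jq_j$. The Galois group of $\C((x^{1/b}))$ over $\hK$ permutes the $q_i$, so the multiset $\{c_i\}$ is invariant under the $v$-th roots of unity. The $c_i$ are not all equal. They therefore take $w\geq\max(v,2)$ values, with multiplicities $n_1,\dots,n_w$, and
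\[
\iota\geq\kappa\sum_j n_j(n-n_j)\geq\kappa w(n-1)\geq n-1 .
\]
Equality forces $u=1$, $w=v$ and $n_j\in\{1,n-1\}$. The values then form a single orbit, so all $n_j$ are equal, whence $n_j=1$ and $v=n$. The Galois group is thus transitive on the $n$ distinct polynomials $q_i$, which excludes a proper subsystem.
\end{proof}

\begin{Example}[slope $1/n$]\label{ex}
Let $n\geq2$, $k=1$ and $A_0=E_{n1}+xB(x)$, where $E_{ij}$ are the elementary matrices, $B_{ij}(0)=0$ for $j>i+1$, and all $B_{i,i+1}(0)\neq0$. The shearing $\diag(1,x^{-1/n},\dots,x^{-(n-1)/n})$ produces a leading matrix with distinct eigenvalues and shows that $\iota=n-1$. This class contains the irregular point of the hypergeometric equation ${}_0F_{n-1}$. For $n=2$ it is the class of \cite{K1}, up to a scalar matrix and a change of basis. Meromorphic gauge transformations preserve $\iota$ and give examples of every Poincar\'e rank $k\geq1$.
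\end{Example}

\subsection{Analytic theory}

We say that $\Delta_0$ is of \emph{Kummer type} if $n=p=2$, $k=1$, and $\Delta_0$ is not analytically equivalent to a diagonal system.

\begin{Theorem}[analytic classification]\label{thm:main}
For an arbitrary system \eqref{eq:D0} the following are equivalent.
\begin{enumerate}
\item[(i)] Any two formally equivalent unfoldings of $\Delta_0$ with the same polynomial $\Gamma$ are analytically equivalent.
\item[(ii)] Any two formally equivalent unfoldings of $\Delta_0$ with conjugate monodromies are analytically equivalent.
\item[(iii)] Either $\iota<n$, or $\Delta_0$ is of Kummer type.
\end{enumerate}
If $\iota<n$, then in {\rm(i)} it is enough that one of the two parametric systems unfolds $\Delta_0$.
\end{Theorem}

\begin{Remark}
The classification \cite[Theorem~2.6(a)]{K1} is the case $n=2$, $k=1$, $\iota=1$. When (iii) fails, our counterexamples have $h=x^{k+1}$. Condition (iii) fails, for instance, at the irregular point of the equation ${}_{n-1}F_{n-1}$ with $n\geq3$, where $\iota=2(n-1)$, although that equation is rigid.
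\end{Remark}

\subsection{Individual unfoldings}

\begin{Definition}[index of rigidity]
Let $e(\Delta)$ be the $\hR$-rank of the kernel of $D_\Delta$ on $\Mat(\C[[x,m]])$. Let $z(\Delta)$ be the dimension of the centralizer of $M(m)$ for generic $m$. Put
\[
\rig\Delta=e(\Delta)+z(\Delta)-\iota .
\]
We call $\Delta$ \emph{rigid} if it is analytically equivalent to every unfolding of $\Delta_0$ that is formally equivalent to it and has a conjugate monodromy. We call $\Delta$ \emph{finitely determined} if, for some $N\geq1$,
\begin{equation}\label{eq:fd}
h^N\Mat(\C[[x,m]])\subseteq D_\Delta\Mat(\C[[x,m]]).
\end{equation}
\end{Definition}

\begin{Theorem}[rigidity criterion]\label{thm:rig}
Suppose that all endomorphisms of $\Delta_0$ in $\Mat(\cK)$ are scalar, as is the case if $\Delta_0$ is irreducible. Let $\Delta$ be an unfolding with $l\geq1$ parameters. Then $\rig\Delta\leq2$, and:
\begin{enumerate}
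\item[(a)] If $\rig\Delta=2$, then $\Delta$ is rigid.
\item[(b)] If $\Delta$ is rigid and finitely determined, then $\rig\Delta=2$.
\end{enumerate}
\end{Theorem}

Call $\Delta_0$ \emph{non-degenerate} if $k\geq1$ and the curve $\det(\lambda I-A_0(x))=0$ is smooth at its points over $x=0$. This covers the non-resonant singularities ($p=n$) and the generic Jordan blocks of every size ($p=1$). The formal classification below is known in the settings of \cite{LR,HLR,K1}.

\begin{Proposition}[formal classification]\label{prop:nd}
If $\Delta_0$ is non-degenerate, then $\iota=kn(n-1)-n+p$, and every unfolding is finitely determined with $e(\Delta)=p$. Two unfoldings with the same $h$ are formally equivalent if and only if they have the same $\det(\lambda I-A)$ modulo $h$.
\end{Proposition}

\begin{Corollary}
In Theorem~{\rm\ref{thm:rig}}, let $\Delta_0$ be non-degenerate and $n\geq2$. Then $\Delta$ is rigid if and only if either $k=1$ and $M(m)$ is, for generic $m$, a scalar matrix plus a matrix of rank one, or $n=k=2$ and $M(m)$ is scalar.
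\end{Corollary}

\begin{proof}
The condition $\rig\Delta=2$ reads $z=n^2+(n-1)(kn-n-2)$. As $z\leq n^2$, it means that either $k=1$ and $z=(n-1)^2+1$, or $n=k=2$ and $z=4$. The dimension of the centralizer of a matrix is the sum of the squares of the parts of a partition of $n$, whose largest part is the largest dimension of an eigenspace. It equals $(n-1)^2+1$ only for the partition $(n-1,1)$.
\end{proof}

The determinant $\det M=\exp\oint h^{-1}\tr A\,{\rm d}x$ is a formal invariant. For finitely determined unfoldings the other coefficients of $\Gamma$ are free.

\begin{Proposition}[realization]\label{prop:real}
Let $\iota=n-1$, or let $\Delta_0$ be of Kummer type, and let $\Delta$ be a finitely determined unfolding. Let $\Gamma'\in R[\lambda]$ be monic of degree $n$, with $\Gamma'(0,\lambda)=\Gamma(0,\lambda)$ and $\Gamma'(m,0)=\Gamma(m,0)$. Then $\Gamma'$ is the invariant of an unfolding of $\Delta_0$ that is formally equivalent to $\Delta$.
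\end{Proposition}

Constant unfoldings are finitely determined (Lemma~\ref{lem:twist}), so none of these $n-1$ coefficients can be omitted from Theorem~\ref{thm:main}(i). We do not claim Proposition~\ref{prop:real} or Theorem~\ref{thm:rig}(b) without \eqref{eq:fd}.

\subsection{Simple structure groups}

Let $G\subseteq\SL_n(\C)$ be a simply connected simple algebraic group of rank $r$, with Lie algebra $\fg$. For \emph{$G$-systems}, the matrix $A$ takes values in $\fg$, and gauge transformations and conjugations take values in $G$. Now $\iota$ denotes the irregularity of $x^{k+1}\partial_x-\ad A_0$ on $\fg$, and $\Gamma(m)\in\C^r$ is the list of the fundamental characters of $M(m)$.

\begin{Theorem}[classification of $G$-systems]\label{thm:G}
For $G$-systems, each of the properties {\rm(i)}, {\rm(ii)} of Theorem~{\rm\ref{thm:main}} holds if and only if either $\iota\leq r$, or $G=\SL_2$ and $\Delta_0$, as a $2\times2$ system, is of Kummer type.
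\end{Theorem}

\section{Proofs}

The plan is as follows. A formal equivalence and a conjugacy of monodromies give two kinds of solutions of $D_{\Delta,\Delta'}T=0$. In Section~\ref{s:compare} we place both in one module of bounded rank. When $\iota$ is small the two kinds must overlap, and a common solution yields an analytic equivalence. When $\iota$ is large, Sections~\ref{s:deform} and~\ref{s:few} produce more deformations within a formal class than the monodromy can detect.

\subsection{Index theorems and reduction to finite dimension}

We use four classical facts. Let $L=x^{k+1}\partial_x-B(x)$, where $B$ is a $\nu\times\nu$ matrix over $\hO$. The index of an operator is $\dim\ker-\dim\operatorname{coker}$.

\begin{enumerate}
\item[(F1)] \emph{Hukuhara--Turrittin--Levelt theorem} \cite{BV,Wa}. Over some $\C((x^{1/b}))$, the operator $x^{-k}L$ is gauge equivalent to a direct sum of operators $x\partial_x-x\frac{{\rm d}q}{{\rm d}x}-J$, with $q\in x^{-1/b}\C[x^{-1/b}]$ and $J$ a constant matrix. The sum of the degrees of the $q$, with multiplicities, is the irregularity $\irr L$. If $\Delta_0$ and $\Delta_0'$ are formally equivalent, then $\irr D_0=\iota$.

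\item[(F2)] \emph{Malgrange's theorem} \cite{Ma}. On $\hO^\nu$ the operator $L$ has index $\irr L-k\nu$. If $B$ converges, then $L$ has index $-k\nu$ on $\cO^\nu$, and on $(\hO/\cO)^\nu$ it is surjective with a kernel of dimension $\irr L$.

\item[(F3)] \emph{Splitting lemma} \cite{Wa}. If $k\geq1$, a parametric system is formally equivalent to a block diagonal one, with one block for each eigenvalue of $A_0(0)$. The usual recursion works with parameters, because $h\partial_x$ raises the weight when $x$ has weight 1 and $m$ has weight 2. If $q_i$, $q_j$ belong to different blocks, then $\deg(q_i-q_j)=k$.

\item[(F4)] \emph{Cohomology of the punctured disc.} Let $\cA$ be the ring of germs of holomorphic functions on punctured neighborhoods of $0$. On $\Mat(\cA)$ the operator $D_0$ has index $0$. Its kernel consists of the $YXY'^{-1}$, taken at $m=0$, with $M(0)X=XM'(0)$. Suppose $\Delta_0'=\Delta_0$, and let $\delta M(B)$ be the derivative at $\epsilon=0$ of the monodromy of $\Delta_0-\epsilon B$. Then $\delta M$ identifies the cokernel with the normal space at $M(0)$ to the conjugacy class of $M(0)$.
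\end{enumerate}

We also use the Lyapunov--Schmidt reduction. Let $D=\sum_\alpha D_\alpha m^\alpha$ be a formal series of linear maps $V\to W$, where $D_0$ has finite-dimensional kernel and cokernel. Write $V=\ker D_0\oplus V_1$ and $W=W_0\oplus\im D_0$. The block $V_1[[m]]\to(\im D_0)[[m]]$ of $D$ is invertible. Eliminating it gives a finite matrix $\Lambda(m)\colon\ker D_0\to W_0$, and a map $\Phi(m)\colon\ker D_0\to V$ with $\Phi(0)$ the inclusion, such that
\begin{equation}\label{eq:LS}
\ker D=\Phi(\ker\Lambda),\qquad \operatorname{coker}D\simeq\operatorname{coker}\Lambda
\end{equation}
over $\hR$. In particular $\ker D$ has rank at most $\dim\ker D_0$. For an analytic family of bounded operators between Banach spaces, with $V_1$ closed, $\Lambda$ and $\Phi$ are analytic. The construction commutes with substitutions in the parameter.

\begin{Lemma}[convergence in the parameter]\label{lem:conv}
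Let $D=D_{\Delta,\Delta'}$. There are analytic $\Lambda$, $\Phi$ such that the solutions of $DT=0$ in $\Mat(\cO[[m]])$ are the $\Phi c$, where $c\in\hR\otimes\ker(D_0|\Mat(\cO))$ and $\Lambda c=0$. Moreover:
\begin{enumerate}
\item[(a)] For each such solution there is one in $\Mat(\C\{x,m\})$ with the same value at $m=0$.
\item[(b)] Suppose that the kernel of $D_0$ on $\Mat(\cO)$ is spanned by an element of $\GL_n(\cO)$. Then there is a non-zero solution in $\Mat(\cO[[m]])$ if and only if $\Lambda=0$, and in that case $\Delta$ and $\Delta'$ are analytically equivalent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A$, $A'$ be analytic for $|x|<2\rho$ and small $m$. Let $W$ be the Banach space of matrices holomorphic for $|x|<\rho$ and continuous for $|x|\leq\rho$, and let $V=\{T\in W\mid\partial_xT\in W\}$. The operator $D_0\colon V\to W$ is a compact perturbation of $x^{k+1}\partial_x$, hence Fredholm. Each coefficient $T_\alpha$ of a solution in $\Mat(\cO[[m]])$ satisfies a linear differential equation, singular only at $0$, whose right side is built from the preceding coefficients. By induction $T_\alpha$ extends to $|x|<2\rho$. So $T\in V[[m]]$ and \eqref{eq:LS} applies.

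Since $\hR$ is flat over $R$, the kernel of $\Lambda$ over $\hR$ is generated by convergent vectors. This gives (a). In (b) the matrix $\Lambda$ has a single column, so its kernel is non-zero exactly when $\Lambda=0$. Then $\Phi$ provides an analytic solution that is invertible at the origin.
\end{proof}

\subsection{Comparison of formal solutions with monodromy}\label{s:compare}

Let $\cP$ be the space of series $\sum_{j\in\mathbb Z}f_jx^j$ whose negative part converges for all $x\neq0$ and whose positive part is arbitrary. Then
\begin{equation}\label{eq:P}
\cP=\hO+\cA,\qquad \hO\cap\cA=\cO .
\end{equation}
Thus $\cP$ is the quotient of $\hO\oplus\cA$ by $\cO$, and differential operators with coefficients in $\cO$ act on it.

\begin{Proposition}\label{prop:ineq}
Let $D=D_{\Delta,\Delta'}$, where $\Delta_0$ and $\Delta_0'$ are formally equivalent. Let $d$ be the dimension of the kernel of $D_{\Delta_0',\Delta_0}$ on $\Mat(\cK)$.
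\begin{enumerate}
\item[(a)] On $\Mat(\cP)$, the operator $D_0$ has a cokernel of dimension $d$ and a kernel of dimension $\iota+d$.
\item[(b)] Let $a$ and $e$ be the ranks of the kernels of $D$ on $\Mat(\cO[[m]])$ and on $\Mat(\C[[x,m]])$. Let $z$ be the rank of $\{X\in\Mat(R)\mid MX=XM'\}$. Then
\begin{equation}\label{eq:ineq}
a\geq e+z-\iota-d .
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) By \eqref{eq:P}, (F2) and (F4), the index is $(\iota-kn^2)+0-(-kn^2)=\iota$. The space $\cP$ is the product of $\hO$, with coefficientwise convergence, and of a space of entire functions of $1/x$. It is a Fr\'echet space, and the residue pairing identifies its dual with $\cK$. The continuous operator $D_0$ has a range of finite codimension, which is therefore closed. For the pairing $\langle T,S\rangle=\Res\tr(TS)x^{-k-1}$, integration by parts gives
\[
\langle D_0T,S\rangle=-\langle T,D_{\Delta_0',\Delta_0}S\rangle .
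\]
By the Hahn--Banach theorem the cokernel has dimension $d$.

(b) By (a) and \eqref{eq:LS}, the kernel of $D$ on $\Mat(\cP)[[m]]$ has rank at most $\iota+d$. It contains the module of formal solutions, of rank $e$. If $MX=XM'$, then $YXY'^{-1}$ is a single-valued solution on an annulus whose inner radius tends to $0$ with $m$. Its Taylor coefficients in $m$ are thus holomorphic on a fixed punctured disc. These solutions generate an $\hR$-submodule of $\Mat(\cA)[[m]]$, which has rank $z$, as one sees by evaluating at $x_0$. The intersection of the two submodules has rank at least $e+z-\iota-d$, and by \eqref{eq:P} it lies in $\Mat(\cO[[m]])$.
\end{proof}

\subsection{Deformations within a formal class}\label{s:deform}

\begin{Lemma}\label{lem:triv}
Let $\Delta$ satisfy \eqref{eq:fd}, where $A$ may be a formal series. Let $\fa$ be a proper ideal of $\hR$ and $B\in\fa h^N\Mat(\C[[x,m]])$. Then $T^*(\Delta-B)=\Delta$ for some formal $T$. One can take $T\equiv I+W$ modulo $\fa^2$, for any $W\in\fa\Mat(\C[[x,m]])$ with $D_\Delta W=B$.
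\end{Lemma}

\begin{proof}
Suppose that $B\equiv0$ modulo $\fa^jh^N$, $j\geq1$. By \eqref{eq:fd} and $\hR$-linearity, $B=D_\Delta W$ with $W\equiv0$ modulo $\fa^j$. Put $B_1=D_{\Delta-B}W=B-[B,W]$. The matrix of $({\rm e}^W)^*(\Delta-B)$ is
\[
A+B-B_1+\tfrac1{2!}[W,B_1]-\tfrac1{3!}[W,[W,B_1]]+\cdots\equiv A\mod\fa^{2j}h^N .
\]
Iterate this step. The product of the transformations converges $\fa$-adically.
\end{proof}

Property \eqref{eq:fd} and the number $e(\Delta)$ are unchanged by formal equivalence, and by adjoining parameters on which $\Delta$ does not depend.

\begin{Proposition}\label{prop:def}
Let $\Delta$ satisfy \eqref{eq:fd}. There are $B_1,\dots,B_\iota\in h^N\Mat(\C\{x,m\})$ such that
\[
\tD(x,m,s)=\Delta(x,m)-\sum_{i=1}^\iota s_iB_i(x,m)
\]
and its monodromy $\tM(m,s)$ have the following properties.
\begin{enumerate}
\item[(a)] As systems with parameter $(m,s)$, $\tD$ and $\Delta$ are formally equivalent, and $\det\tM=\det M$.
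\item[(b)] The module of all $v\in R^\iota$ with $\sum v_iB_i\in D_\Delta\Mat(\C\{x,m\})$ has rank at most $e(\Delta)-1$. The same bound holds with $\tD$ and $(m,s)$ in place of $\Delta$ and $m$.
\item[(c)] If all endomorphisms of $\Delta_0$ in $\Mat(\cK)$ are scalar, then $(s,g)\mapsto g\tM(0,s)g^{-1}$ is a submersion at $(0,I)$ onto the hypersurface $\{\det=\det M(0)\}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The operator $D=D_\Delta$ on $\Mat(\C[[x,m]])$ is continuous for the $(x,m)$-adic topology. It is therefore the transpose of an endomorphism of the space of finite linear combinations of coefficient functionals. Transposing a generalized inverse of that endomorphism, we get a continuous $\C$-linear map $D^-$ with $DD^-D=D$.

By (F2), choose $U_1,\dots,U_\iota\in\Mat(\hO)$ representing a basis of the kernel of $D_0$ on $\Mat(\hO/\cO)$. Removing Taylor polynomials, we can make their order in $x$ as high as we wish. Put
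\[
B_i=h^Nx^{-N(k+1)}D_0U_i,\qquad W_i=D^-B_i .
\]
The $B_i$ converge, and $DW_i=B_i$ by \eqref{eq:fd}. The difference $W_i(x,0)-U_i$ lies in the finite-dimensional space $\ker D_0$, and its order tends to infinity with that of $U_i$. So we may assume that
\begin{equation}\label{eq:WU}
W_i(x,0)=U_i(x).
\end{equation}

(a) Lemma~\ref{lem:triv} with $\fa=(s)$ gives $T=I+\sum s_iW_i+O(s^2)$ with $T^*\tD=\Delta$. The determinants agree because $B_i/h$ is holomorphic.

(b) Let $v^1,\dots,v^\mu\in R^\iota$ be independent, with $\sum_iv_i^jB_i=DS_j$ and $S_j$ convergent. Then $E_j=\sum_iv^j_iW_i-S_j$ are formal endomorphisms. Suppose that $c_0I+\sum c_jE_j=0$ with $c_j\in\hR$, and put $w=\sum c_jv^j$. Then $\sum w_iW_i\in\Mat(\cO[[m]])$. If $w\neq0$, its terms of lowest degree in $m$ give, by \eqref{eq:WU}, a linear relation among the $U_i$ modulo $\Mat(\cO)$. Hence $w=0$, and all $c_j$ vanish. So $\mu+1\leq e(\Delta)$.

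For $\tD$ use $\widetilde W_i=(\partial_{s_i}T)T^{-1}$ instead of $W_i$. It equals $U_i$ at $(m,s)=0$, and differentiating $T^*\tD=\Delta$ gives $D_{\tD}\widetilde W_i=B_i$.

(c) By Proposition~\ref{prop:ineq}(a), the $B\in\Mat(\cA)$ that lie in $D_0\Mat(\cP)$ form a subspace of codimension at most one. Write such a $B$ as $D_0(U+V)$ with $U\in\Mat(\hO)$ and $V\in\Mat(\cA)$. By \eqref{eq:P}, $D_0U$ converges, so $U$ is a linear combination of the $U_i$ modulo $\Mat(\cO)$. Hence $B$ is a combination of the $B_i(x,0)$ modulo $D_0\Mat(\cA)$. By (F4) the map in (c), viewed as a map to $\GL_n(\C)$, has corank at most one. By (a) its image lies in the hypersurface.
\end{proof}

\subsection{An unfolding with few formal endomorphisms}\label{s:few}

\begin{Lemma}\label{lem:twist}
Let $L$ be as in {\rm(F1)}, let $c\in\C$, and let $L_c=L-ctx^k$ act on $E=\C[[x,t]]^\nu$.
\begin{enumerate}
\item[(a)] There is $N_0$ such that $x^{N+N_0}E\subseteq L_c(x^NE)$ for all $N\geq0$.
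\item[(b)] If $c\neq0$, then $L_c$ is injective.
\end{enumerate}
\end{Lemma}

\begin{proof}
The transformation in (F1) is independent of $t$ and shifts orders in $x$ by a bounded amount. It turns $x^{-k}L_c$ into a sum of blocks $\theta-ct$, where $\theta=x\partial_x-x\frac{{\rm d}q}{{\rm d}x}-J$.

On series in $x^{1/b}$ of sufficiently high order, $\theta$ has an inverse that does not lower the order. For $q\neq0$ this holds because the term $x\frac{{\rm d}q}{{\rm d}x}$ dominates. For $q=0$ it holds because $j-J$ is invertible for large $j$. Then $\sum_{i\geq0}(ct)^i\theta^{-i-1}$ inverts $\theta-ct$. Transforming back and discarding the fractional powers of $x$, we get (a).

If $q\neq0$, then $\theta$ is injective, and so is $\theta-ct$. If $q=0$, then $\theta-ct$ acts on the coefficient of $x^j$ by the matrix $j-J-ct$, whose determinant is non-zero in $\C[[t]]$ when $c\neq0$. This gives (b).
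\end{proof}

\begin{Proposition}\label{prop:few}
Every $\Delta_0$ with $k\geq1$ has a finitely determined unfolding $\Delta=\Delta_0-tB(x)$, $t\in(\C,0)$, with $e(\Delta)\leq p$.
\end{Proposition}

\begin{proof}
It suffices to find such a $B$ in $\Mat(\hO)$, since by Lemma~\ref{lem:triv} a long enough truncation of $B$ gives a formally equivalent family. We may therefore first transform $\Delta_0$ by $\GL_n(\hO)$.

Split $\Delta_0$ into $p$ summands by (F3). In each summand choose a composition series over $\hK$, intersect it with $\hO^n$, and take an adapted basis over $\hO$. Then $A_0=(A_{ij})$ is block upper triangular, and its diagonal blocks are irreducible over $\hK$. Call $i$ \emph{linked} if the blocks $i$ and $i+1$ lie in the same summand. In that case the map
\[
\psi_i\colon X\mapsto A_{ii}(0)X-XA_{i+1,i+1}(0)
\]
is nilpotent, so there is a constant matrix $Z_i\notin\im\psi_i$. Let $Z$ have the blocks $Z_i$ in the positions $(i,i+1)$ with $i$ linked, and zeros elsewhere. Let $C$ be block diagonal with $C_{jj}=-jI$. Put
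\[
B=x^kC+Z .
\]

Give the block $(i,j)$ the degree $j-i$. The operator $D=D_{\Delta_0-tB}$ does not lower this degree. Its degree-preserving part acts on the block $(i,j)$ by
\[
X\mapsto x^{k+1}\partial_xX-A_{ii}X+XA_{jj}-(j-i)tx^kX,
\]
and its remaining part does not lower the order in $x$. Solving degree by degree with Lemma~\ref{lem:twist}(a), we obtain \eqref{eq:fd}.

Now let $DT=0$. By Lemma~\ref{lem:twist}(b), the lowest degree occurring in $T$ can only be $0$. So $T$ is block upper triangular and is determined by its diagonal blocks. By Schur's lemma these are $c_i(t)I$ with $c_i\in\C[[t]]$. Since $k\geq1$, the block $(i,i+1)$ of $DT=0$ at $x=0$ reads, for linked $i$,
\[
\psi_i\big(T_{i,i+1}(0,t)\big)+(c_{i+1}-c_i)\big(A_{i,i+1}(0)+tZ_i\big)=0 .
\]
Apply a linear form that vanishes on $\im\psi_i$ but not on $Z_i$. This gives $c_{i+1}=c_i$. Hence $T$ is determined by one series for each summand, and $e\leq p$.
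\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
The implication (i)$\Rightarrow$(ii) is trivial.

\medskip\noindent
(iii)$\Rightarrow$(i). Let $\hat T$ be a formal equivalence between $\Delta$ and $\Delta'$, and let $\Gamma=\Gamma'$. We assume $\Delta_0'=\Delta_0$ only for the Kummer type.

If $\iota=0$, then $D_0$ is injective on $\Mat(\hO/\cO)$. By induction on the degree in $m$, all coefficients of $\hat T$ converge in $x$, and Lemma~\ref{lem:conv}(a) applies.

Let $0<\iota<n$. By Lemma~\ref{lem:small}, $\iota=n-1$ and the endomorphisms of $\Delta_0$ over $\hK$ are scalar. Apply \eqref{eq:ineq} without parameters to the pair $(\Delta_0,\Delta_0)$. Here $a=e=d=1$, so the centralizer of $M(0)$ has dimension at most $n$. This means that $M(0)$ has a cyclic vector, and the same holds for $M'(0)$. Thus $M$ and $M'$ are both conjugate to the companion matrix of $\Gamma$.

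For the pair $(\Delta,\Delta')$ we now have $z=n$, $e\geq1$ and $d\leq1$, so $a\geq1$. In particular $D_0$ has a non-zero convergent solution. By Schur's lemma its formal solutions are the multiples of $\hat T(x,0)$, which therefore converges. Lemma~\ref{lem:conv}(b) gives the analytic equivalence.

Let $\Delta_0$ be of Kummer type, so that $\iota=2$. By (F3), its endomorphisms over $\hK$ are spanned by two projectors in $\Mat(\hO)$. These diverge, since otherwise they would diagonalize $\Delta_0$. So $d=1$, and \eqref{eq:ineq} without parameters, where $a=1$ and $e=2$, shows again that $M(0)$ has a cyclic vector. For $(\Delta,\Delta')$ we get $z=2$, and $e\geq2$ by (F3). Hence $a\geq1$, and Lemma~\ref{lem:conv}(b) applies.

\medskip\noindent
(ii)$\Rightarrow$(iii). We first show that (ii) fails whenever
\begin{equation}\label{eq:big}
k\geq1\qquad\text{and}\qquad\iota>n+p-2 .
\end{equation}
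Take $\Delta(x,t)$ from Proposition~\ref{prop:few} and its deformation $\tD(x,t,s)$ from Proposition~\ref{prop:def}. Write $m=(t,s)$. In the $R$-module of vector fields $v=\sum_{i=1}^\iota v_i(m)\partial_{s_i}$ consider the submodules
\begin{gather*}
\mathcal V_1=\Big\{v\ \Big|\ \sum v_iB_i\in D_{\tD}\Mat(\C\{x,m\})\Big\},\\
\mathcal V_2=\big\{v\ \big|\ v(\tM)=[\xi,\tM]\ \text{for some}\ \xi\in\Mat(R)\big\}.
\end{gather*}
By Proposition~\ref{prop:def}(b), $\mathcal V_1$ has rank at most $p-1$.

We claim that $\mathcal V_2$ has rank at least $\iota-n+1$. As $\det\tM$ is independent of $s$, the fields that annihilate the characteristic polynomial of $\tM$ form a module of at least this rank. Extend such a field $v$ to a derivation of the algebraic closure $\overline F$ of the fraction field $F$ of $R$. It annihilates the eigenvalues of $\tM$. If $\tM=PJP^{-1}$ is a Jordan form over $\overline F$, then $v(J)=0$ and $v(\tM)=[v(P)P^{-1},\tM]$. The linear equation $v(\tM)=[\xi,\tM]$ is thus solvable over $\overline F$, and hence over $F$. So a non-zero multiple of $v$ lies in $\mathcal V_2$, which proves the claim.

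By \eqref{eq:big} there is $v\in\mathcal V_2\setminus\mathcal V_1$. Let $\phi_\tau$ be its flow, and consider the two unfoldings of $\Delta_0$ with parameter $(m,\tau)$,
\[
\tD(x,m)\qquad\text{and}\qquad\tD(x,\phi_\tau(m)).
\]
The flow preserves $t$, so both are formally equivalent to $\Delta(x,t)$. Their monodromies are conjugate by the solution of $\partial_\tau g=(\xi\circ\phi_\tau)g$, $g|_{\tau=0}=I$. Suppose that $T(x,m,\tau)$ were an analytic equivalence. Multiplying it on the left by $T(x,m,0)^{-1}$, we may assume $T|_{\tau=0}=I$. Differentiation at $\tau=0$ then gives $D_{\tD}(\partial_\tau T|_{\tau=0})+\sum v_iB_i=0$, which contradicts $v\notin\mathcal V_1$. So (ii) fails.

Now suppose that (iii) fails. Then $\iota\geq n$, so $n\geq2$ and $k\geq1$. If $p=1$, then \eqref{eq:big} holds. If $p\geq2$ and the eigenvalues of $A_0(0)$ have multiplicities $n_j$, then (F3) gives
\[
\iota\geq k\sum_jn_j(n-n_j)\geq kp(n-1)=k\big(n+p-2+(p-1)(n-2)\big).
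\]
So \eqref{eq:big} holds unless $n=p=2$ and $k=1$.

There remains the case $\Delta_0=x^2\partial_x-\diag(a_1,a_2)$ with $a_1(0)\neq a_2(0)$. The operators $L_\pm=x^2\partial_x\mp(a_1-a_2)$ are bijective on $\hO$ and have index $-1$ on $\cO$. Choose $b_\pm\in\cO\setminus L_\pm\cO$. The three unfoldings
\[
\Delta_0,\qquad\Delta_0-tb_+E_{12},\qquad\Delta_0-tb_-E_{21}
\]
are formally equivalent, by unipotent transformations. No two are analytically equivalent. Indeed, an equivalence would be constant and diagonal at $t=0$, and its term of order $t$ would give $b_+\in L_+\cO$ or $b_-\in L_-\cO$. The monodromies are $M_0$, $M_0+tc_+E_{12}$ and $M_0+tc_-E_{21}$, with $M_0$ diagonal and $c_\pm\in\C$. If $M_0$ is not scalar, or if $c_+c_-=0$, one of the last two is conjugate to $M_0$. Otherwise the last two are conjugate to each other. So (ii) fails again.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:rig}}]
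For the pair $(\Delta,\Delta)$ we have $a=d=1$, so \eqref{eq:ineq} gives $\rig\Delta\leq2$.

(a) If $\Delta'$ is a formally equivalent unfolding with a conjugate monodromy, then the pair $(\Delta,\Delta')$ has $e=e(\Delta)$ and $z=z(\Delta)$. Hence $a\geq1$, and Lemma~\ref{lem:conv}(b) applies.

(b) By Proposition~\ref{prop:def}(a),(c) and the implicit function theorem, the solutions of $g\tM(m,s)g^{-1}=M(m)$ near $(m,s,g)=(0,0,I)$ form a manifold with coordinates $(m,u)$, $u\in(\C^{\iota+1},0)$. We choose them so that $(s,g)=(0,I)$ for $u=0$.

Let $\Lambda(m,u)$ be the column of Lemma~\ref{lem:conv} for the pair $\Delta(x,m)$, $\tD(x,m,s(m,u))$. For each $u^0\in\C^{\iota+1}$, the substitution $u=m_1u^0$ gives an unfolding of $\Delta_0$ that is formally equivalent to $\Delta$ and has a conjugate monodromy. As $\Delta$ is rigid, $\Lambda(m,m_1u^0)=0$ for all $u^0$. So $\Lambda=0$, and the two systems are analytically equivalent with parameter $(m,u)$.

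The pairs $(v,\xi)=\partial_{u_j}(s,g)|_{u=0}$ generate an $R$-module of rank $\iota+1$. Differentiating the equivalence as in the preceding proof, we see that its elements satisfy $\sum v_iB_i\in D_\Delta\Mat(\C\{x,m\})$. By Proposition~\ref{prop:def}(b), the projection $(v,\xi)\mapsto v$ has an image of rank at most $e(\Delta)-1$. On its kernel $[\xi,M]=0$, so the kernel has rank at most $z(\Delta)$. Thus $\iota+1\leq e(\Delta)-1+z(\Delta)$, that is, $\rig\Delta\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:nd}}]
Splitting $\Delta_0$ by (F3) does not change $\det(\lambda I-A_0)$ modulo $x^2$. By smoothness, the leading matrix of a block of size $n_j\geq2$ is a single Jordan block, and in a Jordan basis the lower left entry of the block has order exactly one. After the shearing $\diag(1,x^{1/n_j},\dots,x^{(n_j-1)/n_j})$, the block is a scalar, plus $x^{1/n_j}$ times a matrix with distinct eigenvalues, plus higher terms. Its determining polynomials are thus Galois conjugate, with differences of degree $k-1/n_j$. Consequently $\iota=kn(n-1)-n+p$. The blocks are irreducible and pairwise inequivalent, so $D_0$ has a kernel of dimension $p$ on $\Mat(\hO)$. By (F2) its cokernel has dimension $n(k+1)$.

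The map
\[
\pi\colon\Mat(\C[[x,m]])\to\big(\C[[x,m]]/(h)\big)^n\simeq\hR^{\,n(k+1)},\qquad B\mapsto\big(\tr A^jB\big)_{0\leq j<n},
\]
vanishes on $\im D_\Delta$. It is surjective, because $I,A_0(0),\dots,A_0(0)^{n-1}$ are independent. By \eqref{eq:LS}, $\operatorname{coker}D_\Delta$ is a quotient of $\hR^{\,n(k+1)}$. A surjective endomorphism of this module is bijective. Hence $\Lambda=0$, $e(\Delta)=p$ and $\im D_\Delta=\ker\pi$, which gives \eqref{eq:fd} with $N=1$.

Clearly $\det(\lambda I-A)$ modulo $h$ is a formal invariant. Conversely, suppose that it is the same for $\Delta$ and $\Delta'$. Take a cyclic vector $w$ of $A_0(0)$ and put
\[
T=\big(w,Aw,\dots,A^{n-1}w\big)\big(w,A'w,\dots,A'^{\,n-1}w\big)^{-1}.
\]
Then $T^*\Delta-\Delta'$ is divisible by $h$ and vanishes at $m=0$, so Lemma~\ref{lem:triv} applies.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:real}}]
We saw in the proof of Theorem~\ref{thm:main} that the endomorphisms of $\Delta_0$ over $\cK$ are scalar and that $M(0)$ has a cyclic vector. The characteristic polynomial is therefore a submersion at $M(0)$. By Proposition~\ref{prop:def}(c), the coefficients of $\lambda,\dots,\lambda^{n-1}$ in $\det(\lambda I-\tM(0,s))$ define a submersion at $s=0$. The implicit function theorem gives $s(m)$, with $s(0)=0$, such that $\tD(x,m,s(m))$ has the invariant $\Gamma'$.
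\end{proof}

\subsection{Proof of Theorem~\ref{thm:G}}

Facts (F1) and (F3) hold for $G$-systems, with $q$ taking values in a Cartan subalgebra \cite{BV}. We need two further results.

\begin{enumerate}
\item[(F5)] \emph{Kamgarpour--Sage} \cite[Sections~1 and~3]{KS}. If $0<\iota\leq r$, then $\iota=r$ and $\Delta_0$ is formally a Frenkel--Gross connection. In particular $q$ is regular, and the Galois group acts on the corresponding maximal torus through a Coxeter element.
\item[(F6)] \emph{Steinberg} \cite{St}. Every centralizer in $G$ has dimension at least $r$. Each fiber of the map $\chi\colon G\to\C^r$ of fundamental characters is a finite union of conjugacy classes. At an element whose centralizer has dimension $r$, the kernel of ${\rm d}\chi$ is the tangent space to the conjugacy class.
\end{enumerate}

\noindent\emph{Sufficiency.} The Kummer case follows from Theorem~\ref{thm:main}. Indeed, an equivalence between traceless systems has a determinant independent of $x$ and can be rescaled.

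For $\iota\leq r$ it is enough to find an equivalence $T\in G(\cO[[m]])$. To see this, write $T=\Phi c$ as in Lemma~\ref{lem:conv}. The vector $c$ is a formal solution of the analytic equations $\Lambda c=0$, $(\Phi c)(x_0)\in G$. By Artin's approximation theorem \cite{Ar}, they have a convergent solution with the same constant term. The resulting analytic equivalence equals $Y\,(\Phi c)(x_0)\,Y'^{-1}$ near $x_0$, so it takes values in $G$.

If $\iota=0$, then $q=0$, and the coefficients of a formal equivalence $\hat T$ converge in $x$ as before.

Let $\iota=r$. By (F5), the formal automorphisms of $\Delta_0$ are the fixed points of a Coxeter element in the maximal torus, and these form the center of $G$. Likewise $D_0$ is injective on $\fg(\hK)$. The proof of Proposition~\ref{prop:ineq}(a), with the Killing form in place of the trace, shows that the kernel of $D_0$ on $\fg(\cP)$ has dimension $r$. It contains the kernel on $\fg(\cA)$, whose dimension is that of the centralizer of $M(0)$. By (F6) the two kernels coincide, and this centralizer has dimension $r$.

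Multiplying $\hat T$ by a central element, we get $\hat T(x,0)=I$. Suppose inductively that, after an analytic transformation of $\Delta'$,
\[
\hat T=I+\sum_{|\alpha|=j}U_\alpha m^\alpha+O(m^{j+1}),\qquad U_\alpha\in\fg(\hO).
\]
Then $A'-A=-\sum D_0U_\alpha\,m^\alpha+O(m^{j+1})$, so each $D_0U_\alpha$ converges. Since $\Gamma=\Gamma'$, the variation $\delta M(D_0U_\alpha)$ lies in $\ker{\rm d}\chi$. By (F6) and (F4), $D_0U_\alpha=D_0V_\alpha$ for some $V_\alpha\in\fg(\cA)$. As the two kernels coincide, $U_\alpha-V_\alpha\in\fg(\cA)$, and so $U_\alpha\in\fg(\cO)$. Transforming $\Delta'$ by $\exp(-\sum U_\alpha m^\alpha)$ completes the inductive step. Hence $\hat T\in G(\cO[[m]])$.

\medskip\noindent\emph{Necessity.} Let $\iota>r$, so that $k\geq1$. Let $\fl$ be the centralizer in $\fg$ of the semisimple part of $A_0(0)$, and let $\sigma$ be the dimension of its center. We first obtain Proposition~\ref{prop:few} with the bound $e\leq\sigma$.

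By the splitting lemma we may assume $A_0\in\fl(\hO)$. Let $\mathfrak q\subseteq\fl$ be minimal among the parabolic subalgebras to which the system can be reduced over $\hK$. By the Iwasawa decomposition, the reduction can be made over $\hO$. Let $\fl'$ be a Levi factor of $\mathfrak q$, with center $\mathfrak z$, and let $\overline A$ be the $\fl'$-component of $A_0$.

The solutions of $x^{k+1}\partial_xX=[\overline A,X]$ in $\fl'(\hK)$ are the constants in $\mathfrak z$. Otherwise there would be a non-zero solution in the semisimple part of $\fl'(\hK)$, and its Jordan components would be solutions too. The eigenspaces of a semisimple solution, or the Jacobson--Morozov filtration of a nilpotent one, give a proper parabolic subalgebra of $\fl'(\hK)$ preserved by the system. This contradicts minimality.

Choose $C\in\mathfrak z$ such that $\ad C$ has real eigenvalues, has kernel $\fl'$ in $\fg$, and is positive on the nilradical of $\mathfrak q$. For each simple root $\beta$ of $\mathfrak z$ in this nilradical, $\ad\overline A(0)$ is nilpotent on the root space $\fl_\beta$. Choose $Z_\beta\in\fl_\beta$ outside its image, and put $B=x^kC+\sum Z_\beta$.

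Grade $\fg$ by $\ad C$. As in Proposition~\ref{prop:few}, Lemma~\ref{lem:twist} gives \eqref{eq:fd} on $\fg$. It also shows that a formal solution $X$ of $DX=0$ has no negative components and is determined by its component $X_0\in\mathfrak z[[t]]$. The $\beta$-component of the equation at $x=0$ is
\[
[\overline A(0),X_\beta(0,t)]=\beta(X_0)\big(A_0(0)_\beta+tZ_\beta\big).
\]
So all $\beta(X_0)$ vanish, $X_0$ is central in $\fl$, and $e\leq\sigma$.

Lemma~\ref{lem:triv} and Proposition~\ref{prop:def}(a),(b) hold on $\fg$ with the same proofs. The only change is that the scalar endomorphism is absent, so $\mathcal V_1$ has rank at most $\sigma$. If $v$ annihilates $\chi(\tM)$, then by the finiteness in (F6), $\tM$ is conjugate over $\overline F$ to an element defined over the constants of $v$. So $\mathcal V_2$ has rank at least $\iota-r$. The flow argument therefore disproves (ii) whenever $\iota>r+\sigma$.

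This inequality holds if $\sigma=0$. If $\sigma>0$, then $\fl$ is the Levi algebra of a proper parabolic subgroup $P$. A maximal torus acts on $G/P$ with finite kernel, so $\dim G/P\geq r$, and
\[
\iota\geq k\dim(\fg/\fl)=2k\dim G/P\geq2r\geq r+\sigma .
\]
Equality throughout forces $k=1$, $\fl$ to be a Cartan subalgebra, and $G$ to have only $r$ positive roots. Then $G=\SL_2$ and $A_0(0)$ has distinct eigenvalues. If $\Delta_0$ is not of Kummer type it is diagonalizable, and the three unfoldings at the end of the proof of Theorem~\ref{thm:main}, which are then traceless, disprove (ii). \qed

\end{document}
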